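\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\Sp}{\mathcal S^2}
\newcommand{\Mp}{\mathcal M^2_0}
\newcommand{\Lp}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[BSDEs with drivers depending on the martingale part]{A short proof of global solvability for monotone BSDEs with drivers depending on the martingale part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Klimsiak and Rzymowski on multidimensional BSDEs in a general filtration whose driver is continuous and monotone in the state variable and may depend on the future and on the law of the martingale part. It consists of one energy estimate, one limit of approximate solutions, and a contraction on the whole time interval. We also show by an example that the Lipschitz-type hypothesis on the martingale variable must be understood along processes, as it is used in the original proof. If it is imposed only at constant states, a solution need not exist.
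\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $(\Omega,\FF,P,\mathbb F=(\FF_t)_{t\ge0})$ be a filtered probability space satisfying the usual conditions, and let $T>0$. This note concerns the backward stochastic differential equation (BSDE)
\begin{equation}\label{eq1.1}
Y_t=\xi+\int_t^Tf(r,Y_r,M)\,dr-\int_t^TdM_r,\quad t\in[0,T].
\end{equation}
The unknowns are an adapted $\R^l$-valued process $Y$ and a square integrable martingale $M$. The last argument of the driver $f$ is the whole process $M$, not one of its values.

Liang, Lyons and Qian \cite{LLQ} studied Lipschitz drivers of the form $g(r,Y_r,h(M)_r)$. They solved the equation for small $T$, and for all $T$ when the operator $h$ is local in time. Cheridito and Nam \cite{CN} obtained global solutions for Lipschitz drivers that depend on the future of the Brownian and Poisson integrands of $M$. Klimsiak and Rzymowski \cite[Theorem 6.3]{KR} showed that no locality is needed. They allow $f$ to be merely continuous and monotone in $y$, with arbitrary growth, and control its dependence on $M$ by
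\begin{equation}\label{eq1.2}
E\int_t^T|f(r,X_r,M)-f(r,X_r,M')|^2\,dr\le\lambda E\int_t^Td[M-M']_r,\quad t\in[0,T].
\end{equation}

Their proof has two parts. Drivers independent of $M$ are treated, following Pardoux \cite{P} and Briand et al.\ \cite{BDHPS}, by three successive approximations, the first of which needs weak compactness and Minty's argument. The general case is reached by Picard iteration. The iterates are estimated by a double induction, over their index and over the cells of a partition of $[0,T]$, and a fourth passage to the limit identifies the solution.

Our purpose is to prove the same theorem (Theorem \ref{th5.2}) more simply. Two observations do this.

First, Lipschitz approximations of the driver need not be monotone. We only need their solutions to satisfy the \emph{original} equation up to a small residual. Monotonicity of the original driver then makes these approximate solutions a Cauchy sequence. Thus one strong limit replaces the three approximations.

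Second, \eqref{eq1.2} holds for every $t$, so it can be integrated in $t$. This gives the same inequality with the weight $e^{\beta r}$ on both sides, and the Picard map becomes a contraction on all of $[0,T]$. The partition, the induction and the fourth limit disappear.

No existence theorem or estimate for BSDEs is quoted. The tools are It\^o's formula, the Doob and Burkholder--Davis--Gundy inequalities, and Banach's fixed point theorem.

One point in the statement needs care. In \cite{KR} (we refer throughout to the arXiv version of March 2021), condition \eqref{eq1.2} is written for constants $X\equiv y$. It is then applied with $X$ equal to the first component of a solution, for instance in the proofs of Proposition 4.2 and Lemma 6.1 there. We assume it in the form in which it is used. This cannot be avoided: Proposition \ref{pr6.1} shows that the theorem is false if only constants are allowed. The distinction does not arise when $|f(r,y,M)-f(r,y,M')|$ is estimated uniformly in $y$, as it is for the drivers of \cite{LLQ}.

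The individual devices are known. Exponential weights are standard for BSDEs \cite{EPQ}, and Peng and Yang \cite{PY} use them for anticipated equations. Fubini's theorem is used to pass from tail estimates to weighted ones in, for example, \cite{PR}. Deducing convergence of approximate solutions from monotonicity is the idea of Krylov's proof for forward equations \cite{Kr}. Bahlali \cite{Ba} approximates drivers by Lipschitz ones uniformly on balls, and inf-convolution was used for BSDEs by Lepeltier and San Mart\'in \cite{LS}. The reduction to a ball by truncating the data comes from \cite{BDHPS}. Other multi-stage constructions for monotone drivers, without the dependence on $M$ allowed here, are in \cite{FJ,KP,XF}.

Section \ref{sec2} fixes the notation and hypotheses, and Section \ref{sec3} contains the energy estimate. Drivers independent of $M$ are treated in Section \ref{sec4}, and the theorem is proved in Section \ref{sec5}. The example is in Section \ref{sec6}; the proof of the theorem does not depend on it.

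\section{Preliminaries}\label{sec2}

\subsection{Basic notation}
Processes are indexed by $[0,T]$, and $\int_t^T$ means $\int_{(t,T]}$. We write $B_R=\{y\in\R^l:|y|\le R\}$ and $[M]=\sum_{i=1}^l[M^i]$. We use three Banach spaces of $\R^l$-valued processes.
\begin{itemize}
\item $\Sp$ consists of the c\`adl\`ag adapted processes $Y$ with
\[
\|Y\|_{\Sp}^2:=E\sup_{t\le T}|Y_t|^2<\infty.
\]
\item $\Lp$ consists of the progressively measurable processes $u$ with
\[
\|u\|_{\Lp}^2:=E\Big(\int_0^T|u_r|\,dr\Big)^2<\infty.
\]
The same symbol is used for real-valued processes.
\item $\Mp$ consists of the square integrable c\`adl\`ag martingales with $M_0=0$. It carries the equivalent norms
\[
\|M\|_\beta^2:=E\int_0^Te^{\beta r}\,d[M]_r,\quad\beta\ge0.
\]
\end{itemize}

\subsection{Assumptions on the data}
The terminal value $\xi$ is $\FF_T$-measurable. The driver $f:\Omega\times[0,T]\times\R^l\times\Mp\to\R^l$ is progressively measurable for fixed $(y,M)$. The hypotheses are numbered as in \cite{KR}.
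\begin{enumerate}
\item[(H1)] $E|\xi|^2<\infty$ and $f(\cdot,0,0)\in\Lp$.
\item[(H2)] For some $\mu\in\R$ and all $t,y,y',M$,
\[
\langle y-y',f(t,y,M)-f(t,y',M)\rangle\le\mu|y-y'|^2.
\]
\item[(H3)] For some $\lambda>0$, \eqref{eq1.2} holds for all $X\in\Sp$ and $M,M'\in\Mp$.
\item[(H4)] The map $y\mapsto f(t,y,M)$ is continuous for all $t,M$.
\item[(H5)] $\sup_{|y|<R}|f(\cdot,y,0)-f(\cdot,0,0)|\in\Lp$ for every $R>0$.
\end{enumerate}
As usual, for each $M$ we work with a version of $f$ for which (H2) and (H4) hold at every $(\omega,t)$. Increasing $\mu$ if necessary, we take $\mu\ge0$.

\section{Definition of a solution and an a priori estimate}\label{sec3}

\begin{definition}
A solution of BSDE$(\xi,f)$ is a pair $(Y,M)$, with $Y$ c\`adl\`ag and adapted and $M\in\Mp$, such that almost surely $\int_0^T|f(r,Y_r,M)|\,dr<\infty$ and \eqref{eq1.1} holds.
\end{definition}

\begin{lemma}\label{lm3.2}
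Let $(Y,M)\in\Sp\times\Mp$ satisfy $Y_t=Y_T+\int_t^Tu_r\,dr-\int_t^TdM_r$, where $u$ is progressively measurable with integrable paths. Suppose that
\[
2\langle Y_r,u_r\rangle\le\beta|Y_r|^2+v_r
\]
for a constant $\beta\ge0$ and a measurable process $v\ge0$, and that
\[
V:=e^{\beta T}|Y_T|^2+\int_0^Te^{\beta r}v_r\,dr
\]
is integrable. Then, with $c$ depending only on $\beta$ and $T$,
\[
|Y_t|^2\le E(V|\FF_t),\qquad\|M\|_\beta^2\le EV,\qquad\|Y\|_{\Sp}^2\le c\,EV.
\]
\end{lemma}

\begin{proof}
Put $N_t=\int_0^te^{\beta r}\langle Y_{r-},dM_r\rangle$. It\^o's formula for $e^{\beta t}|Y_t|^2$ gives
\begin{equation}\label{eq3.1}
e^{\beta t}|Y_t|^2+\int_t^Te^{\beta r}\,d[M]_r\le V-2(N_T-N_t).
\end{equation}
By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities,
\[
E\sup_{t\le T}|N_t|\le c_1\|Y\|_{\Sp}\|M\|_\beta<\infty,\qquad c_1=c_1(\beta,T).
\]
So $N$ is a martingale. Conditioning \eqref{eq3.1} on $\FF_t$ gives the first bound, and taking expectations at $t=0$ gives the second. Taking the supremum in \eqref{eq3.1} and using the second bound, we get
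\[
\|Y\|_{\Sp}^2\le EV+4c_1\|Y\|_{\Sp}(EV)^{1/2}\le(1+8c_1^2)EV+\tfrac12\|Y\|_{\Sp}^2.\qedhere
\]
\end{proof}

\section{Drivers independent of the martingale part}\label{sec4}

In this section $E|\xi|^2<\infty$, and $g(t,y)$ is a driver that satisfies (H2) and (H4) and has $g(\cdot,y)\in\Lp$ for every $y\in\R^l$. These conditions imply that
\begin{equation}\label{eq4.1}
\gamma_R:=\sup_{y\in B_R}|g(\cdot,y)|\in\Lp,\quad R>0.
\end{equation}
This is the classical local boundedness of monotone maps (cf.\ \cite{Ro}). Indeed, given $(\omega,t)$ and $y\in B_R$, choose a vertex $z\in\{-R-1,R+1\}^l$ with $z_ig^i(t,y)\le0$ for all $i$. Then $(y_i-z_i)g^i(t,y)\ge|g^i(t,y)|$. With $d=(2R+1)\sqrt l$, condition (H2) gives
\[
|g(t,y)|\le\langle y-z,g(t,y)\rangle\le d\,|g(t,z)|+\mu d^2.
\]
There are finitely many vertices, so \eqref{eq4.1} follows.

\begin{lemma}\label{lm4.1}
For every $\varepsilon>0$ there are $(Y,M)\in\Sp\times\Mp$ and $\delta\in\Lp$ such that $\|Y_T-\xi\|_{L^2}\le\varepsilon$, $\|\delta\|_{\Lp}\le\varepsilon$ and
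\begin{equation}\label{eq4.2}
Y_t=Y_T+\int_t^T\big(g(r,Y_r)+\delta_r\big)\,dr-\int_t^TdM_r,\quad t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
By truncation, choose an $\FF_T$-measurable $\xi'$, a progressively measurable $a$ and a constant $K$ with
\[
\|\xi'-\xi\|_{L^2}\le\varepsilon,\qquad\|a-g(\cdot,0)\|_{\Lp}\le\varepsilon/2,\qquad|\xi'|\le K,\qquad|a|\le K-1.
\]
Put $\bar g(t,y)=g(t,y)-g(t,0)+a_t$. By (H2),
\begin{equation}\label{eq4.3}
\langle y,\bar g(t,y)\rangle\le\mu|y|^2+(K-1)|y|.
\end{equation}
Let $\beta=2\mu+1$ and $R^2=e^{\beta T}(1+T)K^2$, and let $\pi$ be the radial projection of $\R^l$ onto $B_R$.

\textbf{Step 1: a Lipschitz driver close to $\bar g$ on $B_R$.} Define $g_n=(g_n^1,\dots,g_n^l)$ and $e_n$ by
\[
g_n^i(t,y)=\min_{x\in B_R}\big(\bar g^i(t,x)+n|y-x|\big),\qquad e_n(t)=\max_{y\in B_R}|g_n(t,y)-\bar g(t,y)|.
\]
Both are progressively measurable, since the extrema may be taken over a countable dense set. Each $g_n^i(t,\cdot)$ is $n$-Lipschitz and increases to $\bar g^i(t,\cdot)$ on $B_R$. By Dini's theorem, $e_n\to0$ at every $(\omega,t)$. Set
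\[
h_n(t,y)=\mathbf 1_{\{e_n(t)\le1\}}\,g_n(t,\pi y).
\]
Then $h_n$ is bounded, and Lipschitz in $y$ with constant $L=n\sqrt l$. Moreover,
\begin{equation}\label{eq4.4}
\langle y,h_n(t,y)\rangle\le\mu|y|^2+K|y|,\quad y\in\R^l.
\end{equation}
For $y\in B_R$ this follows from \eqref{eq4.3}. For $|y|>R$ it follows by multiplying the inequality at $\pi y$ by $|y|/R$.

The process $\sup_{y\in B_R}|h_n(\cdot,y)-\bar g(\cdot,y)|$ tends to $0$ pointwise and is dominated by $K+2\gamma_R\in\Lp$. We may therefore fix $n$ so that $h:=h_n$ satisfies
\begin{equation}\label{eq4.5}
\Big\|\sup_{y\in B_R}|h(\cdot,y)-\bar g(\cdot,y)|\Big\|_{\Lp}\le\varepsilon/2.
\end{equation}

\textbf{Step 2: the solution for $h$ stays in $B_R$.} Give the space of bounded c\`adl\`ag adapted processes the complete norm $\|X\|=\|\sup_te^{2Lt}|X_t|\|_{L^\infty}$. On this space let $\Psi(X)$ be the c\`adl\`ag version of
\[
\Psi(X)_t=E\Big(\xi'+\int_t^Th(r,X_r)\,dr\,\Big|\,\FF_t\Big).
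\]
Since
\[
|\Psi(X)_t-\Psi(X')_t|\le L\|X-X'\|\int_t^Te^{-2Lr}\,dr\le\tfrac12e^{-2Lt}\|X-X'\|,
\]
the map $\Psi$ has a fixed point $Y$. With $M_t=Y_t-Y_0+\int_0^th(r,Y_r)\,dr$, the pair $(Y,M)$ solves BSDE$(\xi',h)$.

By \eqref{eq4.4}, $2\langle Y_r,h(r,Y_r)\rangle\le\beta|Y_r|^2+K^2$. So Lemma \ref{lm3.2} applies with $V\le R^2$ and gives $|Y|\le R$. Now \eqref{eq4.2} holds with $\delta_r=h(r,Y_r)-g(r,Y_r)$, and $\|\delta\|_{\Lp}\le\varepsilon$ by \eqref{eq4.5} and the choice of $a$.
\end{proof}

\begin{proposition}\label{pr4.2}
BSDE$(\xi,g)$ has a solution in $\Sp\times\Mp$.
\end{proposition}

\begin{proof}
Let $(Y^n,M^n,\delta^n)$ be given by Lemma \ref{lm4.1} with $\varepsilon=2^{-n}$. By (H2), Lemma \ref{lm3.2} applies to $(Y^n-Y^m,M^n-M^m)$ with
\[
\beta=2\mu,\qquad v=2|Y^n-Y^m|\,|\delta^n-\delta^m|.
\]
Put $D=\|Y^n-Y^m\|_{\Sp}+\|M^n-M^m\|_0$ and $\rho=2^{-n}+2^{-m}$. Then $EV\le e^{\beta T}(\rho^2+2\rho D)$, so $D^2\le C(\rho^2+\rho D)$ and hence $D\le C'\rho$. The constants depend only on $\mu$ and $T$.

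Thus $(Y^n,M^n)$ converges in $\Sp\times\Mp$, at a geometric rate, to some $(Y,M)$. By Doob's inequality and summability of the errors,
\[
\sup_{t\le T}|Y^n_t-Y_t|+\sup_{t\le T}|M^n_t-M_t|+|Y^n_T-\xi|+\int_0^T|\delta^n_r|\,dr\to0\quad\text{a.s.}
\]
Fix $\omega$ for which this holds and $\int_0^T\gamma_k(r)\,dr<\infty$ for all $k\in\mathbb N$. The paths $Y^n(\omega)$ all lie in one ball $B_k$. By (H4) and dominated convergence, $g(\cdot,Y^n)\to g(\cdot,Y)$ in $L^1(0,T)$ at this $\omega$. Letting $n\to\infty$ in \eqref{eq4.2} completes the proof.
\end{proof}

\section{Proof of the main result}\label{sec5}

\begin{lemma}\label{lm5.1}
Assume \textnormal{(H3)}. For all $\beta\ge0$, $X\in\Sp$ and $H,H'\in\Mp$,
\[
E\int_0^Te^{\beta r}|f(r,X_r,H)-f(r,X_r,H')|^2\,dr\le\lambda\|H-H'\|_\beta^2.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, every finite measure $\nu$ on $(0,T]$ satisfies
\[
\int_0^Te^{\beta r}\,\nu(dr)=\nu((0,T])+\int_0^T\beta e^{\beta t}\,\nu((t,T])\,dt.
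\]
Apply this to $|f(r,X_r,H)-f(r,X_r,H')|^2\,dr$ and to $\lambda\,d[H-H']_r$. Take expectations, and compare the right-hand sides by \eqref{eq1.2}.
\end{proof}

\begin{theorem}\label{th5.2}
Under \textnormal{(H1)--(H5)}, BSDE$(\xi,f)$ has exactly one solution $(Y,M)$ with $Y\in\Sp$.
\end{theorem}

\begin{proof}
Let $H\in\Mp$ and $y\in\R^l$. We have $f(\cdot,y,0)\in\Lp$ by (H1) and (H5), and $f(\cdot,y,H)-f(\cdot,y,0)\in\Lp$ by (H3). So Proposition \ref{pr4.2} provides a solution $(Y,M)\in\Sp\times\Mp$ of BSDE$(\xi,f(\cdot,\cdot,H))$.

Let $(Y',M')$ be such a solution for $H'\in\Mp$. Put
\[
\beta=2\mu+4\lambda,\qquad F_r=f(r,Y'_r,H)-f(r,Y'_r,H').
\]
By (H2) and Young's inequality,
\[
2\langle Y_r-Y'_r,f(r,Y_r,H)-f(r,Y'_r,H')\rangle\le\beta|Y_r-Y'_r|^2+\frac{|F_r|^2}{4\lambda}.
\]
Apply Lemma \ref{lm3.2} to $(Y-Y',M-M')$ with $v=|F|^2/(4\lambda)$. By Lemma \ref{lm5.1}, $EV\le\frac14\|H-H'\|_\beta^2$. Hence
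\[
\|M-M'\|_\beta\le\tfrac12\|H-H'\|_\beta,\qquad\|Y-Y'\|_{\Sp}^2\le\tfrac c4\|H-H'\|_\beta^2.
\]
The case $H=H'$ shows that $H$ determines $(Y,M)$. So $H\mapsto M$ is a well-defined contraction of $(\Mp,\|\cdot\|_\beta)$, and it has a unique fixed point. The solutions of BSDE$(\xi,f)$ with $Y\in\Sp$ are exactly the pairs $(Y,M)$ that come from fixed points.
\end{proof}

\section{Constant states do not suffice in (H3)}\label{sec6}

The example below embeds in \eqref{eq1.1} a discrete Tsirelson equation, which has no solution measurable with respect to its noise (see \cite{YY} for such equations).

\begin{proposition}\label{pr6.1}
Let $l=1$ and $T=2$. On a suitable filtered space there are a bounded $\xi$ and a bounded driver $f$, Lipschitz in $y$, such that \eqref{eq1.2} holds for all constants $X\equiv y$ with $\lambda=256$, but BSDE$(\xi,f)$ has no solution.
\end{proposition}

\begin{proof}
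Let $\xi$ be uniform on $[0,1]$, and let $\alpha_n,\eta_n$, $n\ge1$, be symmetric random signs, all these variables being independent. Put $t_n=2-2^{1-n}$ and $I_n=[t_n,t_{n+1})$, so that $I_n$ has length $2^{-n}$. Let $\FF_t$ be generated by the null sets, $\xi$, all the $\alpha_n$, and the $\eta_n$ with $t_n\le t$. This filtration satisfies the usual conditions. Set $\GG_n=\sigma(\alpha_k:k\ge n)$ and
\begin{gather*}
z_n(M)=4^nE(\eta_n\Delta M_{t_n}|\GG_n),\\
\phi(x)=(-1)\vee(2x+1)\wedge1,\qquad\theta(x)=(2-|x|)^+\wedge1.
\end{gather*}
Define
\[
f(r,y,M)=2^{-n}\,\theta\big(2^n(y-\xi)\big)\,\eta_n\,\phi\big(\alpha_nz_{n+1}(M)\big),\quad r\in I_n,
\]
and $f=0$ at all other times. This driver is progressively measurable, bounded, and $1$-Lipschitz in $y$. In particular (H1), (H2), (H4) and (H5) hold.

Fix $y\in\R$ and put $N=M-M'$. The factor $\theta$ vanishes outside the event $\{|y-\xi|\le2^{1-n}\}$, which has probability at most $2^{2-n}$ and is independent of $\GG_{n+1}$. Since $\phi$ is $2$-Lipschitz,
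\begin{align*}
E\int_{I_n}|f(r,y,M)-f(r,y,M')|^2\,dr&\le2^{-n}\cdot4^{-n}\cdot2^{2-n}\cdot4E|z_{n+1}(N)|^2\\
&\le256\,E|\Delta N_{t_{n+1}}|^2.
\end{align*}
Summing over the $n$ with $t_{n+1}>t$ gives \eqref{eq1.2} for $X\equiv y$.

Suppose that $(Y,M)$ is a solution. Then $Y_t=\xi+E(\int_t^Tf(r,Y_r,M)\,dr|\FF_t)$, so
\[
|Y_t-\xi|\le\sum_{k\ge n}4^{-k}\le2^{-n},\quad t\in I_n.
\]
The factor $\theta$ therefore equals $1$ along $Y$. Put $\zeta_n=\phi(\alpha_nz_{n+1}(M))$, which is $\GG_n$-measurable. Equation \eqref{eq1.1} at $t=0$ gives $M_T=\xi-Y_0+\sum_n4^{-n}\eta_n\zeta_n$. Conditioning on $\FF_t$, we find $\Delta M_{t_n}=4^{-n}\eta_n\zeta_n$. Hence $z_n(M)=\zeta_n$, and
\[
\zeta_n=\phi(\alpha_n\zeta_{n+1}),\qquad|\zeta_n|\le1,\qquad n\ge1.
\]
Now $\phi(-1)=-1$ and $\phi=1$ on $[0,\infty)$. So $|\zeta_n|<1$ forces both $|\zeta_{n+1}|<1$ and $\alpha_n\zeta_{n+1}<0$. As $\alpha_n$ is independent of $\zeta_{n+1}$,
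\[
P(|\zeta_n|<1)\le\tfrac12P(|\zeta_{n+1}|<1).
\]
Iterating, we get $|\zeta_n|=1$ a.s.\ for every $n$. Consequently $\zeta_n=\alpha_n\zeta_{n+1}$ and $E\zeta_n=0$ for every $n$, and
\[
E(\zeta_1|\alpha_1,\dots,\alpha_n)=\alpha_1\cdots\alpha_n\,E\zeta_{n+1}=0.
\]
Since $\zeta_1$ is $\GG_1$-measurable, martingale convergence gives $\zeta_1=0$. This contradicts $|\zeta_1|=1$.
\end{proof}

\end{document}
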